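\documentclass[a4paper,11pt]{amsart}

\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\norm}[1]{\left\lVert #1 \right\rVert}
\newcommand{\abs}[1]{\left\lvert #1 \right\rvert}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{definition*}{Definition}

\numberwithin{equation}{section}

\begin{document}

\title[Growth of signed quasiregular curves]{A short proof of the growth theorem for signed quasiregular curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of Heikkilä's theorem that the energy of a nonconstant entire signed quasiregular curve grows at least like a power of the radius. Translating one factor in a wedge product of closed forms yields a hole-filling inequality, and the theorem follows by iteration. The tools are Cartan's formula and Hölder's inequality. Neither Gehring's lemma nor any Sobolev or Poincaré inequality is needed, and the exponent is explicit.
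\end{abstract}

\maketitle

\section{Introduction}

Quantitative forms of Liouville's theorem say that a nonconstant entire mapping cannot grow too slowly. Bonk and Heinonen \cite[Theorem 1.11]{BH} proved such a result for quasiregular mappings from $\R^n$ into closed manifolds other than rational cohomology spheres: \emph{the integral of the Jacobian over the ball $B^n(r)$ grows at least like a positive power of $r$, unless the mapping is constant.} Heikkilä \cite[Theorem 1.1]{HE} extended this to a class of the quasiregular curves of Pankka \cite{PA}. The purpose of this note is to give a simpler proof of her theorem.

We first recall the setting. Throughout, $N$ is a connected and oriented Riemannian $m$-manifold and $m\geq n\geq 2$. The \emph{comass} $\norm{\alpha}$ of a form $\alpha$ is, at each point, the maximum of $\abs{\alpha(v_1,\ldots,v_\ell)}$ over unit vectors $v_1,\ldots,v_\ell$, and $\norm{\alpha}_\infty=\sup_N\norm{\alpha}$. An \emph{$n$-volume form} is a smooth closed $n$-form $\omega$ without zeros. For $K\geq 1$, a \emph{$K$-quasiregular $\omega$-curve} $f\colon \R^n\to N$ is a continuous mapping of class $W^{1,n}_{\loc}$ for which
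\begin{equation}\label{distortion}
(\norm{\omega}\circ f)\norm{Df}^n\leq K(\star f^\ast\omega)
\end{equation}
almost everywhere. Here $\norm{Df}$ is the operator norm and $\star$ is the Hodge star.

\begin{definition*}[\cite{HE}]
An $n$-form $\omega$ belongs to $\cA_b^n(N)$ if it has a \emph{representation}
\begin{equation}\label{representation}
\omega=\sum_{i=1}^j\varphi_i\,\alpha_i\wedge\beta_i,
\end{equation}
in which the $\varphi_i$ are smooth bounded functions and $\alpha_i$, $\beta_i$ are smooth bounded closed forms of degrees $\ell_i$, $n-\ell_i$, with $1\leq\ell_i\leq n-1$. The representation is \emph{$\R$-linear} if every $\varphi_i$ is constant. It is \emph{$f$-signed} if each function $\star f^\ast(\alpha_i\wedge\beta_i)$ is either nonnegative almost everywhere or nonpositive almost everywhere; the curve $f$ is then called \emph{signed}.
\end{definition*}

As in \cite[proof of Proposition 4.1]{HE}, we set
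\[
\cF=\inf\sum_{i=1}^j\norm{\varphi_i}_\infty\norm{\alpha_i}_\infty\norm{\beta_i}_\infty,
\]
with the infimum running through those representations of $\omega$ which are $f$-signed or $\R$-linear. This number is positive by \eqref{pointwise} below.

\begin{thm}[Heikkilä]\label{main}
Let $\omega\in\cA_b^n(N)$ be an $n$-volume form with $\inf_N\norm{\omega}>0$, and let $f\colon\R^n\to N$ be a nonconstant $K$-quasiregular $\omega$-curve. If some representation of $\omega$ is $f$-signed or $\R$-linear, then $f$ has fast growth:
\[
\liminf_{r\to\infty}\frac{1}{r^\varepsilon}\int_{B^n(r)}f^\ast\omega>0.
\]
One may take
\begin{equation}\label{constants}
\varepsilon=\frac{\log(1+L^{-n})}{n\log 5}>0,\qquad\text{where}\quad L=\frac{7\,n!\,K\cF}{\inf_N\norm{\omega}}.
\end{equation}
\end{thm}

\begin{rem}\label{dependence}
The exponent is written $\varepsilon(n,K,\omega)$ in \cite{HE}. The proof there produces it from $n$, $K$, $\inf_N\norm{\omega}$, and $\cF$, which are exactly the data in \eqref{constants}. If $\omega$ has an $\R$-linear representation, then $\cF$ is bounded independently of $f$, so one exponent serves all $K$-quasiregular $\omega$-curves. Likewise, one exponent serves all such curves for which a given representation is signed. In the signed case, dependence on $\omega$ has to be understood in this way, as including the representation: Section \ref{examples} shows that the statement is false otherwise.
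\end{rem}

For applications of Theorem \ref{main}, see \cite{HE2}. Related results are Ikonen's infinite energy theorem for curves into targets with curvature and injectivity radius bounds \cite{IK}, and the growth estimates of Heikkilä and Kangasniemi \cite[Section 5]{HK}.

\subsection*{Method of the proof of Theorem \ref{main}; translation and hole filling}

The proof in \cite{HE} builds on the work of Prywes \cite{PR}. It solves $d\tau_i=f^\ast\alpha_i$ using the Sobolev--Poincaré inequality for forms of Iwaniec and Lutoborski \cite{IL}, derives a weak reverse Hölder inequality, and improves that inequality by Gehring's lemma \cite{GE}. Growth is then a consequence of higher integrability. We do not prove higher integrability. Instead, we compare the values of
\[
A(r)=\int_{B^n(r)}f^\ast\omega
\]
at two radii directly.

\begin{thm}\label{holeFilling}
Under the assumptions of Theorem \ref{main}, for every $r>0$,
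\[
A(r)^n\leq L^n\left(A(5r)^n-A(r)^n\right).
\]
\end{thm}

The idea is to integrate $f^\ast\alpha_i\wedge f^\ast\beta_i$ against a cutoff function for $B^n(r)$, and then to translate the first factor by the distance $3r$ while the second stays in place. The translated factor sees only the energy outside $B^n(r)$. Since both forms are closed, the error made by translating is an integral over the set where the cutoff function varies, and there the second factor sees only the energy outside $B^n(r)$. No primitive of either factor has to be constructed.

The passage from an inequality of this kind to a power bound is the hole-filling technique of Widman \cite{WI}. The translation identity, Lemma \ref{translation}, is an instance of the classical homotopy formula which underlies the Poincaré lemma and de Rham's regularization of currents. The use of the sign condition in \eqref{signs} is taken from \cite{HE}. Our contribution is the observation that a single translation can replace the analytic machinery listed above.

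\subsection*{Organization of the article}

Section \ref{growth} deduces Theorem \ref{main} from Theorem \ref{holeFilling}, which is proved in Section \ref{inequality}. Section \ref{examples} justifies Remark \ref{dependence} and is not part of the proof.

\section{Hole-filling inequality implies fast growth}\label{growth}

In this section, we assume Theorem \ref{holeFilling} and iterate it.

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{distortion}, the function $A$ is nonnegative and nondecreasing. Moreover, $A(r_0)>0$ for some $r_0>0$, since otherwise $Df=0$ almost everywhere and $f$ is constant. Theorem \ref{holeFilling} says that
\[
A(5r)\geq(1+L^{-n})^{\frac1n}A(r)=5^\varepsilon A(r)
\]
for all $r>0$. Given $r\geq r_0$, let $k\geq0$ be the integer with $5^kr_0\leq r<5^{k+1}r_0$. Then
\[
A(r)\geq A(5^kr_0)\geq 5^{k\varepsilon}A(r_0)\geq\frac{A(r_0)}{(5r_0)^\varepsilon}\,r^\varepsilon.\qedhere
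\]
\end{proof}

\section{Hole-filling inequality for signed quasiregular curves}\label{inequality}

In this section, we establish Theorem \ref{holeFilling}. We write $\iota_h$ for contraction with a vector $h$. The definition of the comass gives the pointwise bounds
\begin{equation}\label{pointwise}
\begin{gathered}
\norm{f^\ast\alpha}\leq\norm{\alpha}_\infty\norm{Df}^{\deg\alpha},\qquad
\norm{\iota_h\xi}\leq\abs{h}\norm{\xi},\\
\norm{\xi_1\wedge\dots\wedge\xi_k}\leq n!\,\norm{\xi_1}\cdots\norm{\xi_k}
\end{gathered}
\end{equation}
for products of total degree $n$; the value of such a product on $n$ vectors is a sum of at most $n!$ terms.

We also recall why $f^\ast\alpha$ is weakly closed when $\alpha$ is a smooth closed form of degree less than $n$. The question is local and $f$ is continuous, so we may work in a chart of $N$. There the mollifications $f_k$ of $f$ converge to $f$ locally uniformly and in $W^{1,n}_{\loc}$. Hence the smooth closed forms $f_k^\ast\alpha$ converge to $f^\ast\alpha$ in $L^1_{\loc}$.

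\begin{lem}\label{translation}
Let $1\leq\ell\leq n-1$, and let $a\in L^{n/\ell}_{\loc}$ and $b\in L^{n/(n-\ell)}_{\loc}$ be weakly closed forms on $\R^n$ of degrees $\ell$ and $n-\ell$. Let $h\in\R^n$ and $a_t(x)=a(x+th)$. Then, for every $\psi\in C_c^\infty(\R^n)$,
\[
\int_{\R^n}\psi\,a\wedge b=\int_{\R^n}\psi\,a_1\wedge b+\int_0^1\left(\int_{\R^n}d\psi\wedge\iota_ha_t\wedge b\right)\mathrm{d}t.
\]
\end{lem}

\begin{proof}
Mollification preserves closedness, and by Hölder's inequality each of the three terms is continuous in $(a,b)\in L^{n/\ell}_{\loc}\times L^{n/(n-\ell)}_{\loc}$. Thus we may assume that $a$ and $b$ are smooth. Since $da_t=0$, Cartan's formula reads $\partial_ta_t=d(\iota_ha_t)$. Since $db=0$, integration by parts gives
\[
\frac{\mathrm{d}}{\mathrm{d}t}\int_{\R^n}\psi\,a_t\wedge b=\int_{\R^n}\psi\,d(\iota_ha_t\wedge b)=-\int_{\R^n}d\psi\wedge\iota_ha_t\wedge b.
\]
It remains to integrate over $0\leq t\leq1$.
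\end{proof}

\begin{proof}[Proof of Theorem \ref{holeFilling}]
Fix an $f$-signed or $\R$-linear representation \eqref{representation}. Choose $\psi\in C_c^\infty(B^n(2r))$ with $0\leq\psi\leq1$, $\psi=1$ on $B^n(r)$, and $\norm{d\psi}\leq2/r$. Then
\begin{equation}\label{signs}
A(r)\leq\int_{\R^n}\psi f^\ast\omega\leq\sum_{i=1}^j\norm{\varphi_i}_\infty\abs{\int_{\R^n}\psi\,f^\ast\alpha_i\wedge f^\ast\beta_i},
\end{equation}
because in each term either $\varphi_i$ is constant or the rest of the integrand has a fixed sign.

Fix $i$, and write $a=f^\ast\alpha_i$, $b=f^\ast\beta_i$, and $\ell=\ell_i$. These forms are weakly closed. With $\kappa=K/\inf_N\norm{\omega}$, it follows from \eqref{distortion} and \eqref{pointwise} that
\begin{equation}\label{factors}
\norm{a}\leq\norm{\alpha_i}_\infty\bigl(\kappa\,(\star f^\ast\omega)\bigr)^{\frac{\ell}{n}},\qquad
\norm{b}\leq\norm{\beta_i}_\infty\bigl(\kappa\,(\star f^\ast\omega)\bigr)^{\frac{n-\ell}{n}}.
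\end{equation}
As $f^\ast\omega$ is locally integrable, Lemma \ref{translation} applies. Taking any $h$ with $\abs{h}=3r$, so that $\abs{h}\norm{d\psi}\leq6$, we obtain
\begin{equation}\label{twoTerms}
\begin{split}
\frac{1}{n!}\abs{\int_{\R^n}\psi\,a\wedge b}&\leq\int_{B^n(2r)}\norm{a_1}\norm{b}\\
&\quad+6\int_0^1\left(\int_{B^n(2r)\setminus B^n(r)}\norm{a_t}\norm{b}\right)\mathrm{d}t.
\end{split}
\end{equation}

Every spatial integral on the right has the form $\int_E\norm{a_t}\norm{b}$, where \emph{both $E$ and $E+th$ lie in $B^n(5r)$, and one of them is disjoint from $B^n(r)$}. The disjoint set is $E+h$ in the first term and $E$ in the second. Therefore \eqref{factors}, Hölder's inequality, and $1\leq\ell\leq n-1$ give, with $c_i=\kappa\norm{\alpha_i}_\infty\norm{\beta_i}_\infty$,
\begin{align*}
\left(\int_E\norm{a_t}\norm{b}\right)^n&\leq c_i^n\left(\int_{E+th}f^\ast\omega\right)^{\ell}\left(\int_Ef^\ast\omega\right)^{n-\ell}\\
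&\leq c_i^n\,A(5r)^{n-1}\bigl(A(5r)-A(r)\bigr)\\
&\leq c_i^n\bigl(A(5r)^n-A(r)^n\bigr).
\end{align*}
Inserting this in \eqref{twoTerms} and then in \eqref{signs}, we find that
\[
A(r)\leq7\,n!\,\kappa\left(\sum_{i=1}^j\norm{\varphi_i}_\infty\norm{\alpha_i}_\infty\norm{\beta_i}_\infty\right)\bigl(A(5r)^n-A(r)^n\bigr)^{\frac1n}.
\]
Taking the infimum over the representations finishes the proof.
\end{proof}

\section{A family of examples}\label{examples}

In this section, we show that the exponent cannot be made independent of the signed representation. We construct one manifold $N$, one $2$-volume form $\omega$ with $\norm{\omega}=1$, and nonconstant signed $1$-quasiregular $\omega$-curves $f_s\colon\R^2\to N$, $0<s<1$, for which $\int_{B^2(r)}f_s^\ast\omega\leq\pi r^{2s}$.

\subsection*{The curves}

For $0<t<1$, the mapping $\Phi_t(x)=(1+\abs{x}^2)^{(t-1)/2}x$ is an orientation preserving diffeomorphism of $\R^2$. The ratio of its radial stretching to its tangential stretching is $(1+t\abs{x}^2)/(1+\abs{x}^2)\in(t,1]$. Let $J_t$ be its Jacobian, and define a metric $g_t$ on $\R^2$ by $\Phi_t^\ast g_t=J_t\,(dx_1^2+dx_2^2)$. Then $g_t$ depends smoothly on $t$, has the Euclidean area form, and is at least $t$ times the Euclidean metric.

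Let $N=\R^2\times(0,1)$, with coordinates $(y,t)$ and metric $g_t+(1+\abs{y}^2)\,dt^2$, and let $\omega=dy_1\wedge dy_2$. Then
\begin{equation}\label{exampleBounds}
\norm{\omega}=1,\qquad\norm{dy_k}\leq t^{-1/2},\qquad\norm{y_k\,dt}\leq1\qquad(k=1,2).
\end{equation}
The mapping $f_s(x)=(\Phi_s(x),s)$ satisfies $\norm{Df_s}^2=J_s=\star f_s^\ast\omega$. Thus it is a $1$-quasiregular $\omega$-curve, and
\[
\int_{B^2(r)}f_s^\ast\omega=\pi r^2(1+r^2)^{s-1}\leq\pi r^{2s}.
\]

\subsection*{The signed representations}

By Nash's theorem \cite{NA}, every smooth Riemannian manifold has a smooth isometric embedding into a Euclidean space. Let $(u_1,\ldots,u_d)$ be such an embedding of $N$. Then $\norm{du_p}\leq1$, and $v=\sum_pdu_p(v)\nabla u_p$ for each tangent vector $v$. Hence
\begin{equation}\label{nash}
\omega=\sum_{p<q}\omega(\nabla u_p,\nabla u_q)\,du_p\wedge du_q
\end{equation}
is a representation of $\omega$ in $\cA_b^2(N)$.

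Fix $s$, and choose $\chi\in C_c^\infty((0,1))$ equal to $3s^{-1/2}$ near $s$. The closed forms $\xi_k=d(\chi(t)y_k)$ are bounded by \eqref{exampleBounds}. In \eqref{nash} we substitute
\begin{align*}
du_p\wedge du_q&=\tfrac12(\xi_1+du_p)\wedge(\xi_2+du_q)\\
&\quad+\tfrac12(\xi_1-du_p)\wedge(\xi_2-du_q)-\xi_1\wedge\xi_2.
\end{align*}
Along $f_s(\R^2)=\R^2\times\{s\}$ we have $\xi_1\wedge\xi_2=(9/s)\,\omega$ and $\norm{\xi_k}\leq3/s$. On a positively oriented orthonormal frame of this surface, each of the three wedge products on the right is therefore at least $9/s-6/s-1>0$. So the resulting representation of $\omega$ is $f_s$-signed.

\end{document}
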